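\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\am}{am}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathcal{E}_\lambda}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\larc}{\gamma_{\rm larc}^{\lambda,1,1}}

\begin{document}

\title[Nontouching elastic curves]{A direct proof of the nontouching theorem for elastic curves above an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller and Yoshizawa proved that, when length is penalized weakly, the bending energy of symmetric pinned curves above an obstacle is minimized by an explicit elastica that stays clear of the obstacle. We derive this from the inequality $a^2+b^2\geq 2ab$, applied to the tangential angle with a multiplier adapted to each competitor. The proof uses no compactness, no Euler--Lagrange equation and no classification of elasticae. It also removes the symmetry assumption and gives an explicit range of penalization parameters. We add short proofs of the two other main theorems of their paper.
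\end{abstract}

\maketitle

\section{Introduction}

This article concerns the \textit{length-penalized bending energy}
\[
\E[\gamma]:=B[\gamma]+\lambda L[\gamma]=\int_\gamma (k^2+\lambda)\dd s,\qquad \lambda\geq0,
\]
of a planar curve $\gamma=(\gamma^1,\gamma^2)$ with signed curvature $k$ that has to pass over an obstacle. For graphs and $\lambda=0$ this problem is treated in \cite{DD18,Mueller19,Miura21,Yoshizawa21}. M\"uller and Yoshizawa \cite{MY} dropped the graph condition and worked with the classes
\begin{align*}
A_{\rm pin}&:=\{\gamma\in W^{2,2}(0,1;\R^2)\mid \gamma \text{ is immersed},\ \gamma(0)=(0,0),\ \gamma(1)=(1,0)\},\\
A&:=\{\gamma\in A_{\rm pin}\mid \gamma^2\geq\psi\circ\gamma^1\},\\
A_{\rm sym}&:=\{\gamma\in A\mid \gamma(1-\cdot)=(1-\gamma^1,\gamma^2)\}.
\end{align*}
Throughout, the \textit{obstacle} $\psi:\R\to\R$ is subject to three conditions:
\begin{itemize}
\item[(A1)] $\psi$ is continuous.
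\item[(A2)] $\psi<0$ outside $(0,1)$.
\item[(A3)] $H:=\max\psi>0$.
\end{itemize}
The basic question is whether a minimizer \textit{touches} the obstacle, that is, whether $\gamma^2=\psi\circ\gamma^1$ somewhere.

Of the three main theorems in \cite{MY}, the one with the longest proof is \cite[Theorem 1.2]{MY}. It states that for small $\lambda>0$ the only minimizer in $A_{\rm sym}$ is the \textit{longer arc} $\larc$, and that this curve does not touch. Our main purpose is to give a short proof of this theorem, in the following stronger form. The longer arc and the universal constants $\hat q\simeq0.79257$ and $\hat\lambda\simeq0.70107$ are defined in Section~\ref{sec:prelim}.

\begin{theorem}[The minimizer for small $\lambda>0$]\label{thm:small}
Let $\psi$ satisfy {\rm(A1)--(A3)} and let
\begin{equation}\label{eq:lambdabar}
0<\lambda<\bar\lambda:=\min\Big\{\hat\lambda,\ \frac{4(2\hat q^2-1)^2}{H^2},\ \frac{H^4}{8(1+H^2)^2}\Big\}.
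\end{equation}
Then $\larc$ lies strictly above the obstacle. Up to reparametrization, it is the unique minimizer of $\E$ in $A$, and also in $A_{\rm sym}$.
\end{theorem}

The only earlier proof known to us is that of \cite[Section 5]{MY}. It is written for \textit{symmetric cone obstacles}, meaning that $\psi=\psi(1-\cdot)$ and $\psi$ is affine on $(-\infty,\frac12]$. It passes to an auxiliary problem with a rhomb as obstacle, obtains minimizers by the direct method, and shows that touching minimizers are embedded, using the minimality of the half figure-eight elastica. It then excludes them through an asymptotic analysis of their elliptic parameters and a comparison curve. Finally it identifies the minimizer by the classification and energy comparison of critical points in \cite{MYclass}.

None of these steps is needed here, because we compare $\larc$ with every admissible curve directly. Suppose that the tangential angle $\theta$ of a competitor has range $[\phi-\beta,\phi+\beta]$. Since the endpoints are fixed, adding $\mu\int\cos(\theta-\phi)\dd s$ to the energy raises it by at most $\mu$. We take $\mu$ as large as we can, up to a cutoff, while keeping $\lambda+\mu\cos(\theta-\phi)\geq0$ along this particular curve. Then $a^2+b^2\geq2ab$ bounds the energy from below by a function $G(\mu)$ of one variable, whose minimum is the energy of the longer arc. In this lower bound the obstacle serves only to keep $\beta$ away from zero.

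The ingredients have precedents. Estimating $\int(\theta'^2+W(\theta))$ by $2\int|\theta'|\sqrt{W(\theta)}$ is the device of Modica and Mortola \cite{MM77}. Miura \cite{Miura20} applied it to elastic curves with the nonnegative potential $1-\cos\theta$, for which it is sharp on the borderline elastica; see also \cite[Lemma 5.2]{MR25}. Closest to our argument is the work of Borb\'ely and Johnson \cite[Sections 3 and 5]{BJ14} on the case $\lambda=0$. They sort clamped s-shaped curves by an extreme value of the tangential angle, bound the energy in each class by the Cauchy--Schwarz inequality, and minimize the resulting function of one variable. What we add is the choice of a sign-changing potential that makes such a scheme sharp for $\lambda>0$ and for pinned curves of any shape. A different reduction to one variable, resting on the known minimizers of prescribed length, is used in \cite[Section 3]{MYclass} to prove local minimality of the longer arc.

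For completeness we also reprove the other two main results, \cite[Theorems 1.3 and 1.1]{MY}. They play no part in the proof of Theorem~\ref{thm:small}.

\begin{theorem}[Contact for large $\lambda$]\label{thm:large}
If $\lambda>\hat\lambda$ and $\psi$ satisfies {\rm(A1)--(A3)}, then every minimizer of $\E$ in $A$ touches the obstacle.
\end{theorem}

\begin{theorem}[Loss of stability for $\lambda=0$]\label{thm:zero}
Let $\psi$ be a symmetric cone obstacle with {\rm(A1)--(A3)}, so that $H=\psi(\frac12)$. Let $\gamma$ be a symmetric cut-and-glued free-elastica (Definition~\ref{def:SCF}), and put $h_*:=2/\mathsf{B}(\frac34,\frac12)$, where $\mathsf B$ is the Beta function.
\begin{itemize}
\item[(i)] For $H<h_*$, the curve $\gamma$ minimizes $B$ in $A_{\rm sym}$ locally, but not globally.
\item[(ii)] For $H\geq h_*$, it is a local minimizer of $B$ neither in $A_{\rm sym}$ nor in $A$.
\end{itemize}
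\end{theorem}

Local minimality refers to the $W^{2,2}$-topology. In \cite{MY}, Theorem~\ref{thm:large} is deduced from the stability theory of \cite{MYclass}, and Theorem~\ref{thm:zero} from a variational inequality and the solution of the graph problem \cite{Miura21,Yoshizawa21}. Our proofs do without these inputs. The perturbations we use are variants of the cut-and-paste constructions of Miura and Yoshizawa \cite{MiY24}. In Theorem~\ref{thm:zero}, part (i) follows the scheme of \cite{BJ14}, and part (ii) extends to all $H\geq h_*$ the insertion of segments that \cite{MY} uses for $H=h_*$.

Section~\ref{sec:prelim} describes the longer arc, and Section~\ref{sec:estimates} contains the energy estimate. Theorems~\ref{thm:small}, \ref{thm:large} and \ref{thm:zero} are proved in Sections~\ref{sec:small}, \ref{sec:large} and \ref{sec:zero}, respectively. Appendix~\ref{sec:elliptic} records one standard substitution.

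\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
A curve $\gamma\in A_{\rm pin}$ of length $L$ has a \textit{tangential angle} $\theta\in W^{1,2}(0,L)$. This is a function of arclength such that $(\cos\theta,\sin\theta)$ is the unit tangent. Thus $k=\theta'$ and
\begin{equation}\label{eq:theta}
\E[\gamma]=\int_0^L(\theta'^2+\lambda)\dd s,\qquad \int_0^L(\cos\theta,\sin\theta)\dd s=(1,0).
\end{equation}
We call $\beta:=\frac12(\max\theta-\min\theta)$ the \textit{amplitude} of $\gamma$. For $\mu\geq\lambda>0$ we set
\[
W_\mu(t):=\lambda+\mu\cos t,\qquad b(\mu):=\arccos(-\lambda/\mu)\in(\tfrac\pi2,\pi].
\]
Then $W_\mu>0$ on $(-b(\mu),b(\mu))$. If $\mu>\lambda$, then $\pm b(\mu)$ are simple zeros of $W_\mu$, whereas $W_\lambda\geq0$ on all of $\R$.

\subsection{The longer arc}
Let $\mu>\lambda$ and $b=b(\mu)$. Denote by $\Gamma_\mu$ the arc that starts at the origin and whose tangential angle decreases strictly from $b$ to $-b$ according to $\theta'=-\sqrt{W_\mu(\theta)}$. Its point with tangential angle $\theta$ has coordinates
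\begin{equation}\label{eq:xy}
x(\theta)=\int_\theta^b\frac{\cos t}{\sqrt{W_\mu(t)}}\dd t,\qquad
y(\theta)=\int_\theta^b\frac{\sin t}{\sqrt{W_\mu(t)}}\dd t=\frac2\mu\sqrt{W_\mu(\theta)}.
\end{equation}
So $\Gamma_\mu$ ends at $(\ell(\mu),0)$, where $\ell(\mu):=x(-b)$, and is symmetric about the line $x=\ell(\mu)/2$. In terms of complete elliptic integrals (see Appendix~\ref{sec:elliptic}),
\begin{equation}\label{eq:ell}
\ell(\mu)=\frac{D(q)}{\sqrt\lambda},\qquad D(q):=\sqrt{8(2q^2-1)}\,\big(2\mathrm E(q)-\mathrm K(q)\big),\qquad 2q^2-1=\frac\lambda\mu.
\end{equation}
Here $q$ decreases from $1$ to $1/\sqrt2$ as $\mu$ increases from $\lambda$ to $\infty$.

\begin{lemma}[Shape of $D$]\label{lem:D}
There are $1/\sqrt2<\hat q<q_*<1$ such that $D$ increases strictly from $0$ on $[1/\sqrt2,\hat q]$, decreases strictly to $0$ on $[\hat q,q_*]$, and is negative on $(q_*,1)$.
\end{lemma}

\begin{proof}
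We have $2\mathrm E-\mathrm K=\int_0^{\pi/2}(2w^{1/2}-w^{-1/2})\dd\xi$ with $w=1-q^2\sin^2\xi$. This is a concave, strictly decreasing function of $q^2$. It is positive at $q^2=\frac12$ and tends to $-\infty$ as $q\to1$, so it has one zero $q_*$. Hence $\log D$ is a strictly concave function of $q^2\in(\frac12,q_*^2)$ that tends to $-\infty$ at both ends.
\end{proof}

Put $\hat\lambda:=D(\hat q)^2$. For $0<\lambda<\hat\lambda$ the equation $D(q)=\sqrt\lambda$ has exactly two solutions $q_1<\hat q<q_2$. The numbers $\mu_i:=\lambda/(2q_i^2-1)$ satisfy $\lambda<\mu_2<\mu_1$ and
\begin{equation}\label{eq:signs}
\ell(\mu_i)=1,\qquad \ell>1\ \text{ on }(\mu_2,\mu_1),\qquad \ell<1\ \text{ on }(\lambda,\mu_2)\cup(\mu_1,\infty).
\end{equation}

\begin{definition}[Longer arc]
For $0<\lambda<\hat\lambda$ we let $\larc\in A_{\rm pin}$ be the arc $\Gamma_{\mu_2}$, parametrized with constant speed.
\end{definition}

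Since $D^2$ is the function called $g$ in \cite{MY}, the numbers $\hat q,\hat\lambda,q_2$ are the same as there. So is the curve, as is checked in Appendix~\ref{sec:elliptic}.

\section{Fundamental estimates for pinned curves}\label{sec:estimates}

In this section $0<\lambda<\hat\lambda$. We first bound the energy in terms of the amplitude.

\begin{lemma}[Energy estimate]\label{lem:key}
Let $\gamma\in A_{\rm pin}$ have amplitude $\beta$, and let $\mu\geq\lambda$ be such that $W_\mu\geq0$ on $[-\beta,\beta]$. Then
\begin{equation}\label{eq:key}
\E[\gamma]\geq2\int_{-\beta}^{\beta}\sqrt{W_\mu(t)}\dd t-\mu.
\end{equation}
If $\mu=\mu_2$ and $\beta=b(\mu_2)$, then equality holds exactly for $\larc$ and its mirror image in the $x$-axis, up to reparametrization.
\end{lemma}

\begin{proof}
Choose $\phi\in\R$ such that $u:=\theta-\phi$ has range $[-\beta,\beta]$. By \eqref{eq:theta}, $\int_0^L\cos u\dd s=\cos\phi\leq1$. Therefore
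\[
\E[\gamma]+\mu\geq\int_0^L\big(u'^2+W_\mu(u)\big)\dd s\geq2\int_0^L|u'|\sqrt{W_\mu(u)}\dd s\geq2\int_{-\beta}^\beta\sqrt{W_\mu(t)}\dd t.
\]
The three inequalities are equalities if and only if, respectively, $\cos\phi=1$, $|u'|=\sqrt{W_\mu(u)}$ almost everywhere, and $u$ is monotone.

Let $\mu=\mu_2$ and $\beta=b(\mu_2)$. The longer arc and its mirror image satisfy these three conditions. Conversely, assume that they hold. We may take $\phi=0$ and, after a reflection, $\theta$ nonincreasing. The part of $\gamma$ on which $|\theta|<\beta$ is then a translate of $\Gamma_{\mu_2}$. On the rest, of length $l\geq0$ say, $\theta=\pm\beta$. The horizontal displacement of $\gamma$ is thus $1=\ell(\mu_2)+l\cos\beta$. Since $\ell(\mu_2)=1$ and $\cos\beta<0$, we get $l=0$.
\end{proof}

For $\beta=b(\mu)$, the right-hand side of \eqref{eq:key} becomes
\[
G(\mu):=2\int_{-\pi}^{\pi}\sqrt{\max\{W_\mu(t),0\}}\dd t-\mu,
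\]
which is continuous on $[\lambda,\infty)$.

\begin{lemma}[Shape of $G$]\label{lem:G}
The function $G$ is strictly decreasing on $[\lambda,\mu_2]$, strictly increasing on $[\mu_2,\mu_1]$, and strictly decreasing on $[\mu_1,\infty)$. Moreover,
\begin{equation}\label{eq:upper}
\E[\larc]=G(\mu_2)<G(\lambda)<8\sqrt{2\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
For $\mu>\lambda$, differentiation under the integral gives
\[
G'(\mu)=\int_{-b(\mu)}^{b(\mu)}\frac{\cos t}{\sqrt{W_\mu(t)}}\dd t-1=\ell(\mu)-1.
\]
Fubini's theorem justifies this, because the integrand of $G$ is locally absolutely continuous in $\mu$ and $\int_{-b(\mu)}^{b(\mu)}W_\mu^{-1/2}\dd t=\sqrt{8/\mu}\,\mathrm K(q)$ is locally bounded on $(\lambda,\infty)$. The monotonicity now follows from \eqref{eq:signs}. The equality in \eqref{eq:upper} is part of Lemma~\ref{lem:key}, and $W_\lambda(t)=2\lambda\cos^2(t/2)$ gives $G(\lambda)=8\sqrt{2\lambda}-\lambda$.
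\end{proof}

It remains to record the effect of the obstacle.

\begin{lemma}[Amplitude of admissible curves]\label{lem:amplitude}
Every $\gamma\in A$ has amplitude $\beta\geq\arctan H$.
\end{lemma}

\begin{proof}
We may assume $\beta<\pi/2$. Then all unit tangents lie in a closed convex cone of opening angle $2\beta$, and so does the chord of every subarc. Choose $x_0\in(0,1)$ with $\psi(x_0)=H$. The curve passes through a point $(x_0,y_0)$ with $y_0\geq H$. The chords $(x_0,y_0)$ and $(1-x_0,-y_0)$ enclose the angle $\arctan\frac{y_0}{x_0}+\arctan\frac{y_0}{1-x_0}\geq2\arctan H$.
\end{proof}

\section{The minimizer for small $\lambda>0$}\label{sec:small}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
\textbf{Step 1} (\textsl{The longer arc does not touch})\textbf{.}
Consider a point $(x,y)$ of $\larc$ with tangential angle $\theta$, and use \eqref{eq:xy}. If $|\theta|\geq\pi/2$, then $x\leq0$ or $x\geq1$, so $y\geq0>\psi(x)$. If $|\theta|<\pi/2$, then $q_2>\hat q$ and \eqref{eq:lambdabar} give
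\[
y>\frac{2\sqrt\lambda}{\mu_2}=\frac{2(2q_2^2-1)}{\sqrt\lambda}>H.
\]
Hence $\larc$ lies strictly above the obstacle and belongs to $A_{\rm sym}\subset A$. It now suffices to prove unique minimality in $A$.

\textbf{Step 2} (\textsl{A cutoff for the multiplier})\textbf{.}
Put $\delta:=\arctan H$ and $M:=4\sin^2\delta=4H^2/(1+H^2)$. The last bound in \eqref{eq:lambdabar} reads $\lambda<M^2/128$. Hence $\lambda<M$ and, by \eqref{eq:upper},
\begin{equation}\label{eq:gap}
G(\mu_2)<G(\lambda)<M.
\end{equation}
On the other hand, $\sqrt{W_M(t)}\geq\sqrt M\cos t$ for $|t|\leq\delta$, so that
\begin{equation}\label{eq:cutoff}
G(M)\geq2\int_{-\delta}^{\delta}\sqrt{W_M(t)}\dd t-M\geq4\sqrt M\sin\delta-M=M.
\end{equation}
By Lemma~\ref{lem:G}, $\mu_2$ is therefore the only minimum point of $G$ on $[\lambda,M]$.

\textbf{Step 3} (\textsl{Comparison})\textbf{.}
Let $\gamma\in A$ have amplitude $\beta$. Let $\mu$ be the largest number in $[\lambda,M]$ with $W_\mu\geq0$ on $[-\beta,\beta]$. It exists because $W_\lambda\geq0$.

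Suppose that $\mu=M$. Since $\beta\geq\delta$ by Lemma~\ref{lem:amplitude}, the estimates \eqref{eq:key}, \eqref{eq:cutoff} and \eqref{eq:gap} give $\E[\gamma]\geq M>G(\mu_2)=\E[\larc]$.

Suppose that $\mu<M$. Then $\beta\geq b(\mu)$, as otherwise $\mu$ could be increased. By \eqref{eq:key} and Step 2,
\[
\E[\gamma]\geq G(\mu)\geq G(\mu_2)=\E[\larc].
\]
If equality holds throughout, then $\mu=\mu_2$. Moreover $\beta=b(\mu_2)$, because $W_{\mu_2}$ changes sign at $b(\mu_2)$. By Lemma~\ref{lem:key}, $\gamma$ is a reparametrization of $\larc$ or of its mirror image. The latter lies in $\{y\leq0\}$ and is excluded by (A3).
\end{proof}

\section{Contact with the obstacle for large $\lambda$}\label{sec:large}

We show that a curve which does not touch can always be improved when $\lambda>\hat\lambda$. Here it is convenient to identify $\R^2$ with $\mathbf C$.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
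Suppose that a minimizer $\gamma$ does not touch. Then it minimizes $\E$ among all uniformly close curves in $A_{\rm pin}$. By (A3) its angle $\theta$ is not constant, so $\cos\theta$ and $\sin\theta$ are linearly independent. The Lagrange multiplier rule thus applies to \eqref{eq:theta}, with unknowns $L$ and $\theta(L\,\cdot)\in W^{1,2}(0,1)$. Writing the multiplier as $\mu e^{i\phi}$ with $\mu\geq0$, we find that $u:=\theta-\phi$ is critical for $\int_0^L(u'^2+\lambda+\mu\cos u)\dd s$. Variations of $u$ give
\begin{equation}\label{eq:pendulum}
2u''=-\mu\sin u
\end{equation}
and $u'(0)=u'(L)=0$. Hence $u'^2-\lambda-\mu\cos u$ is constant, and variation of $L$ shows that the constant is zero.

Since $u$ is not constant, $\sin u(0)\neq0$. Together with $\lambda+\mu\cos u(0)=0$ this gives $\mu>\lambda$ and, after adding a multiple of $2\pi$ to $\phi$, $u(0)=\pm b(\mu)$. So $u$ swings back and forth between $\pm b(\mu)$, and $L=nT$ with $T:=L[\Gamma_\mu]$ and an integer $n\geq1$. Each swing contributes $\ell(\mu)$ to $\int_0^Le^{iu}\dd s=e^{-i\phi}$. Thus $n|\ell(\mu)|=1$. Let $\varepsilon>0$ be small.

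\textbf{Case I: $n\geq2$.} Since $u(2T-s)=u(s)$, the pieces of $\gamma$ over $[0,\varepsilon]$ and $[2T-\varepsilon,2T]$ have the same length, the same chord and the same bending energy $B_\varepsilon>0$. Delete the first piece, dilate the second by the factor $2$, and rejoin all parts by translations, starting at the origin. The new curve lies in $A_{\rm pin}$, is uniformly close to $\gamma$, and has energy $\E[\gamma]-\frac32B_\varepsilon$. This contradicts minimality.

\textbf{Case II: $n=1$.} By \eqref{eq:ell}, $\ell(\mu)\leq(\hat\lambda/\lambda)^{1/2}<1$, so $\ell(\mu)=-1$. Integrating $u'^2=\lambda+\mu\cos u$ yields $B[\gamma]=\lambda L-\mu<\lambda L$. Delete the piece over $[0,\varepsilon]$ and prolong the other end by a tangent segment of length $\varepsilon$. This preserves $L$ and lowers $B$. As $u'(0)=0$ and $u(L)=-u(0)$, the squared distance between the new endpoints is
\[
\big|-1-2i\varepsilon\sin u(0)+O(\varepsilon^3)\big|^2=1+4\varepsilon^2\sin^2u(0)+O(\varepsilon^3)>1.
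\]
A similarity close to the identity, of ratio $r<1$, therefore takes the new curve into $A_{\rm pin}$. The resulting energy is at most $r^{-1}B[\gamma]+r\lambda L$. Since $B[\gamma]<\lambda L$, this is less than $\E[\gamma]$ for $r$ close to $1$, which is again a contradiction.
\end{proof}

\section{The case $\lambda=0$}\label{sec:zero}

Let $\psi$ be a symmetric cone obstacle. The following notion is taken from \cite[Definition 4.1]{MY}.

\begin{definition}\label{def:SCF}
A curve $\gamma\in A_{\rm sym}$ of length $L$ is a \textit{symmetric cut-and-glued free-elastica} if its midpoint is $(\frac12,H)$, if $k(0)=0$, and if $2k''+k^3=0$ and $k<0$ on $(0,L/2)$.
\end{definition}

For $a\in(0,\pi]$ put $S(a):=\int_0^a\sqrt{\sin t}\dd t$ and
\begin{align*}
X(a)&:=\int_0^a\frac{\cos t}{\sqrt{\sin(a-t)}}\dd t=2\sqrt{\sin a}\,\cos a+S(a)\sin a,\\
Y(a)&:=\int_0^a\frac{\sin t}{\sqrt{\sin(a-t)}}\dd t=2\sqrt{\sin a}\,\sin a-S(a)\cos a.
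\end{align*}
Then $Y'=X$ and $X'=(\sin a)^{-1/2}-Y$, whence $XY'-X'Y=S^2+2\sin a+S\cos a/\sqrt{\sin a}$. So $Y/X$ is strictly increasing on $(0,\pi/2]$. With $S_0:=S(\pi/2)=\frac12\mathsf B(\frac34,\frac12)$, its value at $\pi/2$ is $2/S_0=2h_*$.

\begin{lemma}[The initial angle]\label{lem:SCF}
On the first half of a symmetric cut-and-glued free-elastica, $\theta$ decreases from some $a\in(0,\pi]$ to $0$, and $\theta'^2=m\sin(a-\theta)$ with a constant $m>0$. Moreover $2H=Y(a)/X(a)$, and $a<\pi/2$ if and only if $H<h_*$.
\end{lemma}

\begin{proof}
Let $\boldsymbol t,\boldsymbol n$ be the unit tangent and normal. The equation for $k$ says that $k^2\boldsymbol t+2k'\boldsymbol n$ is constant, and so equal to $2k'(0)\boldsymbol n(0)$. Here $k'(0)<0$, by $k<0$ and uniqueness for that equation. The scalar product with $\boldsymbol t$ gives $k^2=m\sin(\theta(0)-\theta)$ with $m=-2k'(0)$. In particular $\theta$ decreases by at most $\pi$ on the first half. By symmetry we may take $\theta(L/2)\in\{0,\pi\}$. The value $\pi$ would give $\sin\theta\leq0$ on the first half, contrary to $H>0$. Hence $\theta(L/2)=0$ and $(\frac12,H)=m^{-1/2}(X(a),Y(a))$.

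It remains to show that $H>h_*$ when $a>\pi/2$. Put $c:=-\cos a=\int_{\pi/2}^a\sin t\dd t$. Comparing integrands, we see that $\sqrt{\sin a}\,(S(a)-S_0)\leq c\leq S(a)-S_0$ and $S_0\geq1\geq c$. Therefore
\[
0<X(a)\leq S_0\sin a-c\sqrt{\sin a}<S_0,\qquad Y(a)\geq2\sin^2a+2c^2=2,
\]
and so $2H>2/S_0=2h_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
We may assume that $\gamma$ has constant speed. Let $a$ be as in Lemma~\ref{lem:SCF}.

(i) Here $a<\pi/2$. Let $\sigma\in A_{\rm sym}$ be $C^1$-close to $\gamma$. Its first half ends with angle $0$ at a point $(\frac12,y)$, where $y\geq H$. The maximum $\omega$ of its angle $\theta$ on this half is close to $a$, and $\sin(\omega-\theta)\geq0$ there. Integrating over this half, we get
\[
\int\sin(\omega-\theta)\dd s=\tfrac12\sin\omega-y\cos\omega\leq\tfrac12\sin\omega-H\cos\omega=:p(\omega).
\]
The Cauchy--Schwarz inequality now gives
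\[
S(\omega)^2\leq\Big(\int|\theta'|\sqrt{\sin(\omega-\theta)}\dd s\Big)^2\leq\tfrac12B[\sigma]\,p(\omega),
\]
with equality for $\sigma=\gamma$, where $\omega=a$. The derivative $(2S^2/p)'=Sp^{-2}(Y-2HX)$ changes sign from negative to positive at $a$. Hence $B[\sigma]\geq B[\gamma]$. The minimum is not global, because $\larc\in A_{\rm sym}$ for small $\lambda$ and $B[\larc]\to0$ as $\lambda\to0$ by \eqref{eq:upper}.

(ii) Here $a\geq\pi/2$. We first check that $\gamma$ touches only at its midpoint. Let $\psi_-\geq\psi$ be the affine function that agrees with $\psi$ on $(-\infty,\frac12]$, and write its slope as $\tan\vartheta$ with $0<\vartheta<\pi/2$. On the first half, $\gamma^2-\psi_-\circ\gamma^1$ has arclength derivative $\sin(\theta-\vartheta)/\cos\vartheta$, which is first positive and then negative. The function starts positive and ends at $0$, so it is positive before the midpoint.

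Now insert vertical segments of length $\varepsilon$ at the two points where $\theta=\pm\pi/2$, lifting the part between them. The resulting constant-speed curve $\gamma_\varepsilon\in A_{\rm sym}$ does not touch, and $B[\gamma_\varepsilon]=B[\gamma]$. Also $\gamma_\varepsilon\to\gamma$ in $W^{2,2}$ as $\varepsilon\to0$, since the curvatures are bounded and converge almost everywhere. If $\gamma$ were a local minimizer in $A_{\rm sym}$, then so would be $\gamma_\varepsilon$ for small $\varepsilon$. Vary its first half, keeping the length, the endpoints and the end tangents fixed, and extend by symmetry. By the multiplier rule, its angle on this half solves an equation of the form \eqref{eq:pendulum}, up to an additive constant. But this angle is constant on an interval without being constant, which contradicts uniqueness for \eqref{eq:pendulum}. The claim for $A$ follows from $A_{\rm sym}\subset A$.
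\end{proof}

\appendix

\section{Elliptic integrals}\label{sec:elliptic}

We use the conventions
\[
\mathrm K(q)=\int_0^{\pi/2}\frac{\mathrm d\xi}{\sqrt{1-q^2\sin^2\xi}},\qquad \mathrm E(q)=\int_0^{\pi/2}\sqrt{1-q^2\sin^2\xi}\dd\xi.
\]
For $\mu>\lambda$ let $q:=\sin(b(\mu)/2)$, so that $2q^2-1=\lambda/\mu$. The substitution $\sin(t/2)=q\sin\xi$ maps $|\xi|\leq\pi/2$ onto $|t|\leq b(\mu)$ and gives
\[
\cos t=1-2q^2\sin^2\xi,\qquad W_\mu(t)=2\mu q^2\cos^2\xi,\qquad \frac{\mathrm dt}{\sqrt{W_\mu(t)}}=\sqrt{\frac2\mu}\,\frac{\mathrm d\xi}{\sqrt{1-q^2\sin^2\xi}}.
\]
Hence $L[\Gamma_\mu]=\sqrt{8/\mu}\,\mathrm K(q)$ and $\ell(\mu)=\sqrt{8/\mu}\,(2\mathrm E(q)-\mathrm K(q))$, which is \eqref{eq:ell}.

With $\alpha:=\sqrt{\mu/2}$, the same formulas show that $\xi=-\am(\alpha s-\mathrm K(q),q)$ along $\Gamma_\mu$, so that $k(s)=-2\alpha q\cn(\alpha s-\mathrm K(q),q)$. For $\mu=\mu_2$ we have $q=q_2$, and $\ell(\mu_2)=1$ means $\alpha=2(2\mathrm E(q_2)-\mathrm K(q_2))$. These are the curvature and the parameters of the $(\lambda,1,1)$-longer arc of \cite{MYclass,MY}.

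\end{document}
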